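\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof That Edge-Distance-Regularity\\ Implies Distance-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph is called edge-distance-regular if the partition of its vertices
by their distance from an edge is equitable, with parameters independent of the
edge. C\'amara, Dalf\'o, Delorme, Fiol, and Suzuki proved that these graphs are
exactly the bipartite distance-regular graphs and the generalized odd graphs, and
they determined the edge-intersection arrays. In this note we give a short,
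self-contained proof of their theorem. Both implications and the arrays come from
one identity: the number of walks ending in an edge is the sum of the numbers of
walks ending at its two vertices.
\end{abstract}

\section{Introduction}

For background on distance-regular graphs and completely regular codes, we refer
to Brouwer, Cohen, and Neumaier \cite{bcn89}, and to the survey by Van Dam,
Koolen, and Tanaka \cite{dkt16}.

The notion of edge-distance-regularity goes back to Fiol and Garriga \cite{fg01},
and its spectral theory was developed by C\'amara, Dalf\'o, F\`abrega, Fiol, and
Garriga \cite{cdffg11}. Martin \cite{m92} had shown that a distance-regular graph
with a completely regular edge must be bipartite or a generalized odd graph.
C\'amara, Dalf\'o, Delorme, Fiol, and Suzuki \cite{cddfs13} then discovered that
edge-distance-regularity itself forces distance-regularity, and so obtained the
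characterization stated below as Theorem~\ref{main}. They gave two proofs. The
first one counts neighbors in the intersection diagram of an edge, and shows by a
simultaneous induction that $c_{i+1}$ exists and $a_i$ vanishes. The second one
uses orthogonal polynomials and local spectra. Later, in the wider setting of
completely regular cliques, Suzuki \cite{s14} showed that the parameters need not
be assumed equal for all edges. (This last result is quoted from memory. We do
not use it, and we have not compared its proof with ours.)

Here we prove the characterization by counting walks. Distance-regularity comes
first and on its own, from the fact that walks can be reversed. The vanishing of
the numbers $a_i$ then takes one line, and the edge-intersection arrays are found
by adding two recurrences. No intersection diagrams or eigenvalues are needed.

Our only tool is Lemma~\ref{walks}, which is known and is proved here for
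completeness. For vertices it is the characterization of distance-regularity due
to Rowlinson \cite{r97}; for edges, compare \cite{cdffg11}. The suggestion of
using it is not ours either: the source file of the arXiv version of
\cite{cddfs13} has a commented-out list of problems, one of which asks for a proof
based on numbers of walks. Also, the factor $2$ that rules out $a_i\neq0$ below is
the counterpart of the equality $\tilde c_i=2c_i$ used in \cite{cddfs13}. What we
believe to be new is the passage from edges to vertices, and the derivation of the
arrays.

We end this section by fixing the notation. Let $\G$ be a finite, simple, connected
graph with diameter $d\ge1$. We regard vertices and edges as vertex sets $C$ of
size one and two. If $x$ is a vertex with $\dist(x,C)=i$, let $c(x,C)$, $a(x,C)$,
and $b(x,C)$ count the neighbors of $x$ whose distances from $C$ are $i-1$, $i$,
and $i+1$, respectively. The graph is {\em distance-regular} if these numbers
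depend only on $i$ when $C$ runs over the vertices. They are then written
$c_i,a_i,b_i$, and their sum is the degree $\delta=b_0$. The graph is
{\em edge-distance-regular} if they depend only on $i$ when $C$ runs over the
edges. They are then written $\tilde c_i,\tilde a_i,\tilde b_i$, for
$i=0,\ldots,\tilde d$, where $\tilde d\in\{d-1,d\}$ is the largest distance
between a vertex and an edge.

In a distance-regular graph, $a_i\ne0$ means that some edge has both ends at
distance $i$ from some vertex. The graph is bipartite when all the $a_i$ vanish,
and it is a {\em generalized odd graph} when $a_0=\cdots=a_{d-1}=0$ and $a_d\neq0$
(equivalently, when its odd-girth is $2d+1$). Thus $\tilde d=d-1$ in the first
case, and $\tilde d=d$ in the second.

\section{The characterization}

Let $w_\ell(x,C)$ be the number of walks of length $\ell$ that start at $x$ and
end in $C$. We collect these numbers in the sequence
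$$
W(x,C)=(w_0(x,C),\,w_1(x,C),\,w_2(x,C),\ldots).
$$
Its first nonzero term is the one with $\ell=\dist(x,C)$. Let $S$ be the linear
operator that deletes the initial term of a sequence. Sorting the walks by their
first step gives
\begin{equation}\label{step}
SW(x,C)=\sum_{y\sim x}W(y,C).
\end{equation}

\begin{lemma}\label{walks}
Let $x$ run over the vertices of $\G$, and let $C$ run either over the vertices or
over the edges. Then the numbers $c(x,C)$, $a(x,C)$, $b(x,C)$ depend only on
$i=\dist(x,C)$ if and only if $W(x,C)$ does. In this case, the sequences
$W_i=W(x,C)$ are linearly independent, and
\begin{equation}\label{rec}
SW_i=c(x,C)\,W_{i-1}+a(x,C)\,W_i+b(x,C)\,W_{i+1}.
\end{equation}
$($Terms whose index is out of range have coefficient zero and are omitted.$)$
\end{lemma}

\begin{proof}
Suppose that the three numbers depend only on the distance. So does $w_0$, and
Eq.~\eqref{step} carries this property from $w_\ell$ to $w_{\ell+1}$. Conversely,
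if $W(x,C)$ depends only on the distance, then Eq.~\eqref{step} becomes
Eq.~\eqref{rec}. The $W_i$ are linearly independent, since their first nonzero
terms are in different positions. Hence the coefficients in Eq.~\eqref{rec} are
determined by $i$.
\end{proof}

We write $F_i$ for the sequences $W_i$ in the case of vertices, and $G_i$ in the
case of edges.

\begin{theorem}[C\'amara, Dalf\'o, Delorme, Fiol, and Suzuki \cite{cddfs13}]
\label{main}
For a connected graph $\G$ with diameter $d$, these two conditions are equivalent:
\begin{itemize}
\item[$(a)$] $\G$ is edge-distance-regular;
\item[$(b)$] $\G$ is a bipartite distance-regular graph or a generalized odd graph.
\end{itemize}
When they hold, the edge-intersection array
$\{\tilde b_0,\ldots,\tilde b_{\tilde d-1};\tilde c_1,\ldots,\tilde c_{\tilde d}\}$
equals
\begin{align*}
&\{b_1,\ldots,b_{d-1};\ c_1,\ldots,c_{d-1}\}
   &&\text{if $\G$ is bipartite,}\\
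&\{b_1,\ldots,b_{d-1},a_d;\ c_1,\ldots,c_{d-1},2c_d\}
   &&\text{if $\G$ is a generalized odd graph.}
\end{align*}
\end{theorem}

\begin{proof}
For every vertex $x$ and every edge $uv$ we have
\begin{equation}\label{key}
W(x,uv)=W(x,u)+W(x,v).
\end{equation}

\noindent $(b)\Rightarrow(a)$:\\
Take $F_0,\ldots,F_d$ from Lemma~\ref{walks}, and put $F_{d+1}=F_d$. Let
$\dist(x,uv)=i$. If $i<d$, then $a_i=0$, so the ends of $uv$ are at distances $i$
and $i+1$ from $x$. If $i=d$, both are at distance $d$. In either case,
Eq.~\eqref{key} shows that $W(x,uv)$ equals
\begin{equation}\label{GF}
G_i=F_i+F_{i+1}.
\end{equation}
By Lemma~\ref{walks}, $\G$ is edge-distance-regular.

\medskip
\noindent $(a)\Rightarrow(b)$:\\
Take $G_0,\ldots,G_{\tilde d}$ from Lemma~\ref{walks}. For every edge $uv$,
Eq.~\eqref{key} gives
$$
W(u,u)+W(u,v)=G_0=W(v,u)+W(v,v).
$$
Reversing walks shows that $W(u,v)=W(v,u)$, and therefore $W(u,u)=W(v,v)$. As $\G$
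is connected, $W(x,x)$ is the same sequence $F_0$ for all $x$. Along any shortest
path $x=u_0,u_1,\ldots,u_i$, the edge $u_ju_{j+1}$ is at distance $j$ from $x$, so
$$
W(x,u_{j+1})=G_j-W(x,u_j).
$$
Hence $W(x,u_i)$ is a sequence $F_i$ that depends only on $i$, and
Eq.~\eqref{GF} holds for $i<d$. By Lemma~\ref{walks}, $\G$ is distance-regular.

If an edge had both ends at distance $i<d$ from a vertex, Eq.~\eqref{key} would
give $2F_i=G_i=F_i+F_{i+1}$, contrary to linear independence. Thus
$a_0=\cdots=a_{d-1}=0$.

\medskip
\noindent {\em The arrays}:\\
With $F_{d+1}=F_d$ as above, Eq.~\eqref{rec} for vertices reads
$$
SF_i=c_iF_{i-1}+(\delta-c_i)F_{i+1},\qquad i=0,\ldots,d.
$$
Add two consecutive equations, or double the last one, and use Eq.~\eqref{GF}:
\begin{align*}
SG_i&=c_i\,G_{i-1}+(c_{i+1}-c_i)\,G_i+(\delta-c_{i+1})\,G_{i+1},
      \qquad i=0,\ldots,d-1,\\
SG_d&=2c_d\,G_{d-1}+(\delta-2c_d)\,G_d.
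\end{align*}
(If $\G$ is bipartite, then $\tilde d=d-1$ and $\delta-c_d=0$, so we discard $G_d$
and the last equation.) Comparing coefficients with Eq.~\eqref{rec} for edges, we
get $\tilde c_i=c_i$ and $\tilde b_i=\delta-c_{i+1}$ for $i<d$, and
$\tilde c_d=2c_d$ when $\tilde d=d$. Finally, $\delta-c_{i+1}$ equals $b_{i+1}$
for $i<d-1$, and $a_d$ for $i=d-1$.
\end{proof}

As an example, the Petersen graph, with intersection array $\{3,2;1,1\}$, has
\begin{align*}
F_0&=(1,0,3,0,15,\ldots), & F_1&=(0,1,0,5,4,\ldots),  & F_2&=(0,0,1,2,9,\ldots),\\
G_0&=(1,1,3,5,19,\ldots), & G_1&=(0,1,1,7,13,\ldots), & G_2&=(0,0,2,4,18,\ldots).
\end{align*}
Here $SG_0=G_0+2G_1$, $SG_1=G_0+2G_2$, and $SG_2=2G_1+G_2$, which gives the
edge-intersection array $\{2,2;1,2\}$.

\section{Homogeneity and distance polynomials}

The proof of the characterization is now complete. For the reader's convenience,
we recall how two further results of \cite{cddfs13} follow from it. The
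deductions are essentially those of that paper.

Following Nomura \cite{n94}, a graph is {\em homogeneous} if, for adjacent vertices
$u,v$, the partition of the vertices $x$ according to the pair
$(\dist(x,u),\dist(x,v))$ is equitable, with parameters independent of $u$ and $v$.
Bipartite distance-regular graphs and generalized odd graphs have this property,
by Curtin and Nomura \cite[Lemma~5.3]{cn05}. So Theorem~\ref{main} yields the
following.

\begin{corollary}[\cite{cddfs13}]
Edge-distance-regularity implies homogeneity. \qed
\end{corollary}

Now let $\G$ be edge-distance-regular, with adjacency matrix $\A$. Let $\A_i$ and
$\B_i$ be the $(0,1)$-matrices that record, respectively, the vertex--vertex and
the vertex--edge pairs at distance $i$. Being distance-regular, $\G$ has
{\em distance polynomials} $p_0,\ldots,p_d$, with $\deg p_i=i$ and
$p_i(\A)=\A_i$. Their sum is denoted by $H$. In what follows, anything with index
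$-1$ is zero.

\begin{proposition}[\cite{cddfs13}]
For $i=0,\ldots,\tilde d$, there is a unique polynomial $\tilde p_i$ of degree $i$
with $\tilde p_i(\A)\B_0=\B_i$. For $i<d$,
$$
p_i=\tilde p_i+\tilde p_{i-1},\qquad
\tilde p_i=\sum_{j=0}^i(-1)^{i-j}p_j.
$$
If $\G$ is not bipartite, then $p_d=2\tilde p_d+\tilde p_{d-1}$ and
$\tilde p_d=\frac12\sum_{j=0}^d(-1)^{d-j}p_j$. If $\G$ is bipartite, then
$p_d=H-\tilde q_{d-1}-\tilde q_{d-2}$, where
$\tilde q_i=\tilde p_0+\cdots+\tilde p_i$.
\end{proposition}

\begin{proof}
The $(x,e)$-entry of $\A_i\B_0$ counts the ends of $e$ at distance $i$ from $x$.
Since $a_0=\cdots=a_{d-1}=0$, we have $p_i(\A)\B_0=\B_i+\B_{i-1}$ for $i<d$, and
$p_d(\A)\B_0=2\B_d+\B_{d-1}$. Taking alternating sums, we see that the stated
polynomials $\tilde p_i$ satisfy $\tilde p_i(\A)\B_0=\B_i$. They are unique because
the matrices $\A^\ell\B_0$, $\ell=0,\ldots,\tilde d$, are linearly independent:
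the $(x,e)$-entry $w_\ell(x,e)$ is zero for $\ell<\dist(x,e)$ and nonzero for
$\ell=\dist(x,e)$. The expressions for the $p_i$ follow at once, the last one
from $p_0+\cdots+p_{d-1}=\tilde q_{d-1}+\tilde q_{d-2}$.
\end{proof}

\end{document}
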